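\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\Wis}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow{d}}

\begin{document}

\title{A Short Proof of the Central Limit Theorems for Six Likelihood Ratio Tests for High-Dimensional Normal Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Jiang and Yang (2013) proved that six classical log-likelihood ratio statistics for $p$-variate normal samples of size $n$ are asymptotically normal when $p/n\to y\in(0,1]$. We derive all six theorems, with their original centering and scaling constants, from one elementary estimate: the log-determinant minus the trace of a normalized Wishart matrix is a weighted sum of i.i.d.\ chi-square variables, up to a constant and a negligible error. Three of the theorems follow at once. The other three follow by canceling an independent summand. The proof uses no exact moments of the test statistics, no multivariate Gamma function and no analytic continuation. It needs no separate treatment of the critical case $y=1$, and it does not require $p/n$ to converge.
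\end{abstract}

\noindent\textbf{Keywords:} Likelihood ratio test, central limit theorem, high-dimensional data, Wishart matrix, Bartlett decomposition, Basu's theorem.

\noindent\textbf{AMS Subject Classification:} Primary 62H15; secondary 62H10, 60F05.

\section{Introduction}

The chi-square approximations to the likelihood ratio tests (LRT) of multivariate analysis, as found in Muirhead (1982) and Anderson (2003), fail once the dimension $p$ is comparable to the sample size $n$. Bai et al.\ (2009) and Jiang et al.\ (2012) replaced them by normal approximations for two tests on covariance matrices. Jiang and Yang (2013) then proved central limit theorems (CLT) for six classical tests under the condition $p/n\to y\in(0,1]$. For each test they start from an exact formula for the moments of the statistic and expand the multivariate Gamma functions in it. Their expansion builds on a proposition of Jiang et al.\ (2012), and one of the six formulas has to be extended to non-integer exponents by Carlson's theorem.

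Jiang and Qi (2015) refined this method to allow $p\to\infty$ at any rate. Qi et al.\ (2019) and Guo and Qi (2021) went further for two of the tests and allowed the number of groups to grow. Dette and D\"ornemann (2020) took a different route for three of the tests, also with many groups. They use products of independent beta variables and a CLT for triangular arrays, with the dimension-to-sample-size ratios bounded away from $1$. For the determinant of the sample correlation matrix, rates of convergence are given by Heiny et al.\ (2022) and Zhao (2026b).

In this paper we show that the distribution of only one statistic has to be analyzed. For a $p\times p$ standard Wishart matrix $A$ with $m$ degrees of freedom, put
\begin{equation}\label{D}
D(A)=\log|A/m|-\tr(A/m)+p .
\end{equation}
We prove a CLT for $D(A)$ by linearizing the logarithm in Bartlett's decomposition. The six tests are then handled as follows.
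\begin{itemize}
\item The tests of sphericity, of a specified normal distribution and of complete independence are described in Sections \ref{s1}, \ref{s5} and \ref{s6}. After scaling, each log-likelihood ratio equals $D(A)$ plus a constant and a negligible error.
\item The tests of independence of blocks, of equality of distributions and of equality of covariance matrices are described in Sections \ref{s2}, \ref{s3} and \ref{s4}. Each log-likelihood ratio $U$ satisfies an identity $U+Y=Z$, where $Y$ is independent of $U$, and both $Y$ and $Z$ are sums of statistics already known to be asymptotically normal. We divide the characteristic function of $Z$ by that of $Y$.
\end{itemize}

The ingredients have a history. The statistic $-D(A)$ is the one considered by Bai et al.\ (2009) and Jiang et al.\ (2012) for testing $\Sigma=I_p$; we do not use their results. Bartlett's decomposition was applied to the CLT for $\log|A|$ by Jonsson (1982), Rouault (2005) and Cai et al.\ (2015). Taylor expansion of the logarithms of the factors of a random determinant is also standard; see Nguyen and Vu (2014). Rouault (2005) passes between Wishart and correlation determinants by an identity of the form $U+Y=Z$. The splitting in Section \ref{p6} is the null case of one used by Zhao (2026a,b). The independence we need is Basu's (1955) theorem, whose use for nested hypotheses goes back at least to Hogg (1961). The monotonicity in (\ref{mono}) is also used by Guo and Qi (2021). Our contribution is the reduction of all six theorems to one short estimate, with the cancellation carried out on normal approximations instead of on exact distributions.

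Section \ref{main} states the six theorems. Section \ref{disc} discusses the scope of the method, and Section \ref{proofs} contains the proofs.

\section{Main Results}\label{main}

Limits are taken along an arbitrary sequence of dimensions and sample sizes with $p\to\infty$. The integer $k\ge2$ is fixed, and population covariance matrices are positive definite. The \emph{scatter matrix} of a sample $x_1,\dots,x_n\in\mathbb R^p$ with mean $\bar x$ is
\[
A=\sum_{j=1}^n(x_j-\bar x)(x_j-\bar x)'.
\]
For $x>p$ we write $r_x^2=-\log(1-p/x)$. The theorems are numbered as in Jiang and Yang (2013), and their assumptions imply ours in each case.

\subsection{Testing Sphericity}\label{s1}

Let $x_1,\dots,x_n$ be i.i.d.\ $N_p(\mu,\Sigma)$. The hypothesis $H_0$ states that $\Sigma=\lambda I_p$ for some $\lambda>0$, and the LRT is based on $V_n=|A|\,(\tr A/p)^{-p}$.

\begin{theorem}\label{t1}
Let $n\ge p+2$. Under $H_0$, $(\log V_n-\mu_n)/\sigma_n\tod N(0,1)$, where
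\[
\mu_n=\Big(n-p-\frac32\Big)r_{n-1}^2-p,\qquad
\sigma_n^2=2\Big(r_{n-1}^2-\frac p{n-1}\Big).
\]
\end{theorem}

\subsection{Testing Independence of Blocks}\label{s2}

Let $x_1,\dots,x_n$ be i.i.d.\ $N_p(\mu,\Sigma)$. Partition $\Sigma=(\Sigma_{ij})$ and $A=(A_{ij})$ according to $p=p_1+\dots+p_k$. The hypothesis $H_0$ states that $\Sigma_{ij}=0$ for $i\ne j$, and the LRT is based on $W_n=|A|/\prod_{i=1}^k|A_{ii}|$. Write $r_{x,i}^2=-\log(1-p_i/x)$.

\begin{theorem}\label{t2}
Let $n\ge p+2$, $\min_ip_i\to\infty$ and $\limsup\max_ip_i/p<1$. Under $H_0$, $(\log W_n-\mu_n)/\sigma_n\tod N(0,1)$, where
\[
\mu_n=\Big(n-p-\frac32\Big)r_{n-1}^2-\sum_{i=1}^k\Big(n-p_i-\frac32\Big)r_{n-1,i}^2,\qquad
\sigma_n^2=2r_{n-1}^2-2\sum_{i=1}^kr_{n-1,i}^2 .
\]
\end{theorem}

The conditions on the blocks hold whenever $p_i/n\to y_i\in(0,1)$ for all $i$, which is what Jiang and Yang assume. One point of notation needs care. Their arXiv text introduces this test with $N=n+1$ observations, but its constants, and the moment formula used in its proof, are those for $n$ observations. In Theorem \ref{t2}, $n$ is the sample size.

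\subsection{Testing Equality of Several Normal Distributions}\label{s3}

For $1\le i\le k$, let $x_{i1},\dots,x_{in_i}$ be i.i.d.\ $N_p(\mu_i,\Sigma_i)$, the $k$ samples being independent, and put $n=\sum_in_i$. Let $A_i$ be the scatter matrix of the $i$th sample and $C$ that of all $n$ observations pooled. The hypothesis $H_0$ states that the $k$ distributions coincide. The likelihood ratio is
\[
\Lambda_n=\frac{\prod_{i=1}^k|A_i/n_i|^{n_i/2}}{|C/n|^{n/2}} .
\]

\begin{theorem}\label{t3}
Let $\min_in_i\ge p+2$ and let $b_n$ be any bounded sequence. Under $H_0$, $(\log\Lambda_n-\mu_n)/(n\sigma_n)\tod N(0,1)$, where
\begin{align*}
\mu_n&=\frac14\Big[\sum_{i=1}^kn_i(2n_i-2p-3)r_{n_i-1}^2-n(2n-2p-3)r_n^2-2kp-b_n\Big],\\
\sigma_n^2&=\frac12\Big(\sum_{i=1}^k\frac{n_i^2}{n^2}r_{n_i-1}^2-r_n^2\Big)>0 .
\end{align*}
\end{theorem}

Jiang and Yang's statement is the case $p/n_i\to y_i\in(0,1]$ with $b_n=\sum_iy_i$.

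\subsection{Testing Equality of Several Covariance Matrices}\label{s4}

The data are as in Section \ref{s3}, but now $H_0$ states only that $\Sigma_1=\dots=\Sigma_k$. Put $m_i=n_i-1$, $m=n-k$ and $B=A_1+\dots+A_k$. Bartlett's modified likelihood ratio is
\[
\Lambda_n^*=\frac{\prod_{i=1}^k|A_i/m_i|^{m_i/2}}{|B/m|^{m/2}} .
\]

\begin{theorem}\label{t4}
Let $\min_in_i\ge p+2$. Under $H_0$, $(\log\Lambda_n^*-\mu_n)/(m\sigma_n)\tod N(0,1)$, where
\begin{align*}
\mu_n&=\frac14\Big[\sum_{i=1}^km_i(2m_i-2p-1)r_{m_i}^2-m(2m-2p-1)r_m^2\Big],\\
\sigma_n^2&=\frac12\Big(\sum_{i=1}^k\frac{m_i^2}{m^2}r_{m_i}^2-r_m^2\Big)>0 .
\end{align*}
\end{theorem}

\subsection{Testing a Specified Normal Distribution}\label{s5}

Let $x_1,\dots,x_n$ be i.i.d.\ $N_p(\mu,\Sigma)$. After an affine change of variables, a hypothesis that specifies both parameters becomes $H_0:\mu=0,\ \Sigma=I_p$. The likelihood ratio is
\[
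\Lambda_n=(e/n)^{np/2}|A|^{n/2}\exp\{-\tr A/2-n\|\bar x\|^2/2\}.
\]

\begin{theorem}\label{t5}
Let $n\ge p+2$. Under $H_0$, $(\log\Lambda_n-\mu_n)/(n\sigma_n)\tod N(0,1)$, where
\[
\mu_n=\frac14\Big[n(2n-2p-3)r_{n-1}^2-2(n+1)p\Big],\qquad
\sigma_n^2=\frac12\Big(r_{n-1}^2-\frac p{n-1}\Big).
\]
\end{theorem}

\subsection{Testing Complete Independence}\label{s6}

Let $R_n$ be the $p\times p$ matrix of Pearson correlations between the columns $y_1,\dots,y_p$ of an $n\times p$ data matrix. The LRT for a diagonal covariance matrix is based on $|R_n|$. A random vector is called \emph{spherical} if its law is invariant under orthogonal transformations.

\begin{theorem}\label{t6}
Let $n\ge p+2$. Suppose that $y_1,\dots,y_p$ are independent and spherical, not necessarily identically distributed, with $P(y_i=0)=0$. Then $(\log|R_n|-\mu_n)/\sigma_n\tod N(0,1)$, where
\[
\mu_n=\Big(n-p-\frac32\Big)r_{n-1}^2-\frac{n-2}{n-1}\,p,\qquad
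\sigma_n^2=2\Big(r_{n-1}^2-\frac p{n-1}\Big).
\]
\end{theorem}

Adding a constant to a column does not change $R_n$, so we also obtain the following.

\begin{coro}
Let $n\ge p+2$. The conclusion of Theorem \ref{t6} holds if the rows of the data matrix are i.i.d.\ $N_p(\mu,\Sigma)$ with $\Sigma$ diagonal.
\end{coro}

\section{Conclusions and Discussions}\label{disc}

The reduction to $D(A)$ explains why the six pairs of constants look alike. Each is built from the two functions $a$ and $v$ in (\ref{av}). The approximations are those of Jiang and Yang (2013), so we refer to that paper for simulations. We close with three comments.
\begin{enumerate}
\item The cases $p/n\to0$, $p/n\to y\in(0,1)$ and $p/n\to1$ are covered by one error bound. The argument therefore also reaches the range $p\to\infty$ of Jiang and Qi (2015). In Theorem \ref{t6}, the condition $n\ge p+5$, which Jiang and Yang need for their analytic continuation, is relaxed to $n\ge p+2$. This is the weakest condition under which the stated constants are finite.
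\item Cancellation requires that $Y$ not carry almost all of the variance of $Z$. This is automatic in Theorems \ref{t3} and \ref{t4}, whatever the relative sample sizes. In Theorem \ref{t2} it excludes a single dominant block.
\item We do not treat a growing number of groups or rates of convergence. For these, see Qi et al.\ (2019), Dette and D\"ornemann (2020), Guo and Qi (2021) and Zhao (2026b).
\end{enumerate}

\section{Proofs}\label{proofs}

We say that $X$ is $\AN(\alpha,u)$ if $(X-\alpha)/\sqrt u\tod N(0,1)$. By Slutsky's lemma, this property is preserved if $X$ changes by $o_P(\sqrt u)$, $\alpha$ by $o(\sqrt u)$ or $u$ by $o(u)$.

Let $\Wis_p(m)$ be the law of $G'G$, where $G$ is an $m\times p$ matrix of i.i.d.\ $N(0,1)$ entries. It is immediate from this definition that the trace is $\chi^2_{mp}$, that disjoint diagonal blocks are independent Wishart matrices, and that degrees of freedom add under independent sums. Apart from basic probability theory, we use three textbook facts.
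\begin{itemize}
\item[(F1)] The scatter matrix of $n$ i.i.d.\ $N_p(0,I_p)$ vectors has law $\Wis_p(n-1)$ (Muirhead, 1982, Theorem 3.1.2).
\item[(F2)] Bartlett's decomposition: if $A\sim\Wis_p(m)$ and $m\ge p$, then $A=T'T$ with $T$ upper triangular, where the entries $T_{ij}$, $i\le j$, are independent, $T_{ii}^2\sim\chi^2_{m-i+1}$, and $T_{ij}\sim N(0,1)$ for $i<j$ (Muirhead, 1982, Theorem 3.2.14).
\item[(F3)] The function $\psi=\Gamma'/\Gamma$ satisfies $\psi(x)=\log x-1/(2x)+O(x^{-2})$ and $\psi'(x)=1/x+O(x^{-2})$ as $x\to\infty$ (Abramowitz and Stegun, 1972, 6.3.18 and 6.4.12). By continuity, these bounds hold uniformly for $x\ge1/2$.
\end{itemize}

\subsection{A Preparation}

For integers $m>p\ge1$, put $q=m-p$, so that $r_m^2=\log(m/q)$. Define
\begin{equation}\label{av}
a(m,p)=\Big(q-\frac12\Big)\log\frac mq-p,\qquad
v(m,p)=2\log\frac mq-\frac{2p}m,\qquad
\eps=\Big(\frac1q-\frac1m\Big)^{1/2}.
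\end{equation}
All error terms will be measured by $\eps$. Since $\eps^2=p/(mq)$, we have
\begin{equation}\label{eps}
\frac1{m^2}\le\frac p{m^2}\le\eps^2\le\eps\le1,\qquad
\sum_{j=q+1}^m\frac1{j^2}\le\sum_{j=q+1}^m\Big(\frac1{j-1}-\frac1j\Big)=\eps^2 .
\end{equation}
The power series of the logarithm shows that
\begin{equation}\label{mono}
\frac{m^2v(m,p)}{p^2}=\sum_{l\ge2}\frac2l\Big(\frac pm\Big)^{l-2}
\quad\text{is at least $1$ and increases with $p/m$.}
\end{equation}
Finally, let $f(x)=x-1-\log x\ge0$ be the error in linearizing the logarithm at $1$.

\begin{lemma}\label{lf}
If $X\sim\chi_j^2$, then $Ef(X/j)=1/j+O(j^{-2})$ and $\Var f(X/j)=O(j^{-2})$, uniformly in $j\ge1$.
\end{lemma}

\begin{proof}
With $\alpha=j/2$, the density of $X/j$ is $\alpha^\alpha x^{\alpha-1}e^{-\alpha x}/\Gamma(\alpha)$. Integrating $e^{-sf(x)}=e^sx^se^{-sx}$ against it gives, for $s>-\alpha$,
\[
\log Ee^{-sf(X/j)}=h(\alpha+s)-h(\alpha),\qquad h(x)=\log\Gamma(x)+x-x\log x .
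\]
So the mean is $-h'(\alpha)=\log\alpha-\psi(\alpha)$ and the variance is $h''(\alpha)=\psi'(\alpha)-1/\alpha$. Now use (F3).
\end{proof}

\begin{prop}\label{key}
Let $A\sim\Wis_p(m)$ with $m>p\to\infty$, and write $a=a(m,p)$ and $v=v(m,p)$. Then $\eps=o(\sqrt v)$ and $D(A)$ is $\AN(a,v)$. Consequently, any variable of the form $D(A)+O_P(\eps)$ is $\AN(a,v)$.
\end{prop}

\begin{proof}
\emph{Step 1: $\eps$ is negligible.} If $q\ge\sqrt p$, then (\ref{mono}) gives $v/\eps^2\ge pq/(p+q)\ge\sqrt p/2$. If $q<\sqrt p$, then $m/q>\sqrt p$, and so $v/\eps^2\ge v\ge\log p-2$. Hence $v/\eps^2\to\infty$.

\emph{Step 2: linearization.} In this proof, $j$ runs from $q+1$ to $m$. By (F2),
\[
|A|=\prod_jX_j,\qquad \tr A=\sum_jX_j+Y,
\]
where $X_j\sim\chi_j^2$ and $Y\sim\chi^2_{p(p-1)/2}$ are all independent, and $\sum_jj+EY=E\tr A=mp$. Substituting $\log(X_j/m)=\log(j/m)+(X_j-j)/j-f(X_j/j)$ in (\ref{D}), we get
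\begin{equation}\label{lin}
D(A)=L+\sum_j\Big[\log\frac jm-f\Big(\frac{X_j}j\Big)\Big],\qquad
L=\sum_j\Big(\frac1j-\frac1m\Big)(X_j-j)-\frac{Y-EY}m .
\end{equation}
By Lemma \ref{lf} and (\ref{eps}), the sum $\sum_jf(X_j/j)$ has mean $\sum_j1/j+O(\eps^2)$ and variance $O(\eps^2)$. It therefore equals $\sum_j1/j+O_P(\eps)$.

The deterministic sums telescope. Let $g(x)=(x-\frac12)\log x-x$. For $j\ge2$ we have $\log(1-1/j)=-1/j-1/(2j^2)+O(j^{-3})$, and hence
\begin{align*}
\log j-\log(j-1)&=\frac1j+O(j^{-2}),\\
g(j)-g(j-1)&=\log j-\Big(j-\frac32\Big)\log\Big(1-\frac1j\Big)-1=\log j-\frac1j+O(j^{-2}).
\end{align*}
Since $g(m)-g(q)-p\log m=a$, summing over $j$ gives
\begin{equation}\label{tel}
\sum_j\frac1j=\log\frac mq+O(\eps^2),\qquad
\sum_j\Big(\log\frac jm-\frac1j\Big)=a+O(\eps^2).
\end{equation}
Thus (\ref{lin}) becomes $D(A)=L+a+O_P(\eps)$.

\emph{Step 3: the linear part.} By $\sum_jj+EY=mp$, (\ref{tel}) and Step 1,
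\[
\Var L=2\sum_jj\Big(\frac1j-\frac1m\Big)^2+\frac{2EY}{m^2}
=2\sum_j\frac1j-\frac{4p}m+\frac{2mp}{m^2}=v+O(\eps^2)=(1+o(1))v .
\]
Writing each chi-square variable as a sum of squares, we see that $L$ has the law of $\sum_{l=1}^{mp}c_l(\xi_l^2-1)$, with $\xi_l$ i.i.d.\ $N(0,1)$. Each weight $c_l$ is either $1/j-1/m\in[0,\eps^2]$ or $-1/m$, so $|c_l|\le\eps$ by (\ref{eps}). Therefore
\[
\frac{\sum_l|c_l|^3}{(\sum_lc_l^2)^{3/2}}\le\frac{\eps}{(\Var L/2)^{1/2}}\to0 .
\]
By Lyapunov's theorem, $L$ is $\AN(0,v)$. Steps 1 and 2 finish the proof.
\end{proof}

The next lemma restates the proposition in terms of a sample. It is used for Theorems \ref{t3} and \ref{t5}.

\begin{lemma}\label{lell}
Let $x_1,\dots,x_n$ be i.i.d.\ $N_p(0,I_p)$ with scatter matrix $A$, where $n\ge p+2$ and $p\to\infty$. Then
\[
\ell=n\log|A/n|+np-\sum_{j=1}^n\|x_j\|^2
\quad\text{is}\quad \AN\big(n\,a(n-1,p)-p,\ n^2v(n-1,p)\big).
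\]
\end{lemma}

\begin{proof}
Put $m=n-1$, so that $A\sim\Wis_p(m)$ by (F1). As $\sum_j\|x_j\|^2=\tr A+n\|\bar x\|^2$,
\[
\frac\ell n=D(A)+p\log\Big(1-\frac1n\Big)+\frac{\tr A}{mn}-\|\bar x\|^2 .
\]
Since $\tr A\sim\chi^2_{mp}$ and $n\|\bar x\|^2\sim\chi^2_p$, both $\tr A/(mn)$ and $\|\bar x\|^2$ have mean $p/n$ and variance at most $2p/n^2\le2\eps^2$. Also $p\log(1-1/n)=-p/n+O(\eps^2)$. Hence $\ell/n=D(A)-p/n+O_P(\eps)$, and Proposition \ref{key} applies.
\end{proof}

The two remaining lemmas supply the independence and the cancellation. The first is Basu's theorem for exponential families.

\begin{lemma}\label{basu}
Let $dP_\theta=c(\theta)e^{\theta'T}dP_0$ be probability measures, with $\theta$ ranging over a neighborhood of $0$ in $\mathbb R^d$. If a statistic $U$ has the same law under every $P_\theta$, then $U$ and $T$ are independent under $P_0$.
\end{lemma}

\begin{proof}
For any Borel set $S$ with $P_0(U\in S)>0$,
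\[
E_0\big[e^{\theta'T}\mid U\in S\big]=\frac{P_\theta(U\in S)}{c(\theta)P_0(U\in S)}=\frac1{c(\theta)}=E_0e^{\theta'T}.
\]
A moment generating function that is finite near $0$ determines the law. So conditioning on $U\in S$ does not change the law of $T$.
\end{proof}

The density of $N_p(\mu,\Sigma)$ with respect to $N_p(0,I_p)$ is proportional to
\[
\exp\Big\{(\Sigma^{-1}\mu)'x+\tfrac12\tr\big[(I_p-\Sigma^{-1})xx'\big]\Big\}.
\]
Hence the null hypotheses of Theorems \ref{t2}, \ref{t3} and \ref{t4} are families of the kind in Lemma \ref{basu}, with $P_0$ the law of standard normal data. We name $T$ in each proof, identifying a symmetric matrix with its entries on and above the diagonal.

\begin{lemma}\label{cancel}
Suppose that $U+\sum_jY_j=\sum_iZ_i$, with a fixed number of terms, and that the terms on each side are independent. Let $Z_i$ be $\AN(\alpha_i,u_i)$ and $Y_j$ be $\AN(\beta_j,w_j)$. Put $u=\sum_iu_i$ and $w=\sum_jw_j$. If $\limsup w/u<1$, then $U$ is $\AN(\sum_i\alpha_i-\sum_j\beta_j,\ u-w)$.
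\end{lemma}

\begin{proof}
Fix $t\in\mathbb R$ and let $s=t/\sqrt{u-w}$. Then every $s^2u_i$ and $s^2w_j$ is bounded. Convergence in distribution implies uniform convergence of characteristic functions on bounded sets. So $Ee^{\ii s(Z_i-\alpha_i)}=(1+o(1))e^{-s^2u_i/2}$, and likewise for $Y_j$. By independence,
\[
Ee^{\ii s(U-\sum_i\alpha_i+\sum_j\beta_j)}
=\frac{\prod_iEe^{\ii s(Z_i-\alpha_i)}}{\prod_jEe^{\ii s(Y_j-\beta_j)}}
=(1+o(1))e^{-s^2(u-w)/2}\to e^{-t^2/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

The statistic $V_n$ is invariant under translation and scaling of the data, so we may take $A\sim\Wis_p(m)$ with $m=n-1$. Put $\tau=\tr A/(mp)$. Then
\[
\log V_n=\log|A/m|-p\log\tau=D(A)+pf(\tau).
\]
The last term is nonnegative. By Lemma \ref{lf} with $j=mp$, its mean is $O(1/m)=O(\eps)$, so it is $O_P(\eps)$. By Proposition \ref{key}, $\log V_n$ is $\AN(a(m,p),v(m,p))$, and these parameters are $\mu_n$ and $\sigma_n^2$.\qed

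\subsection{Proof of Theorem \ref{t2}}

The statistic $W_n$ is invariant under $x_j\mapsto Mx_j+b$ for nonsingular block diagonal $M$. Its law is therefore the same throughout $H_0$, and we may take standard normal data. Put $m=n-1$. Since $\tr A=\sum_i\tr A_{ii}$,
\[
\log W_n+\sum_{i=1}^kD(A_{ii})=D(A),
\]
where $A\sim\Wis_p(m)$ and the $A_{ii}\sim\Wis_{p_i}(m)$ are independent. Apply Lemma \ref{basu} with $T$ consisting of $\sum_jx_j$ and the diagonal blocks of $\sum_jx_jx_j'$. The $A_{ii}$ are functions of $T$, so $W_n$ is independent of $(A_{11},\dots,A_{kk})$. By (\ref{mono}),
\[
\sum_iv(m,p_i)\le v(m,p)\sum_i\frac{p_i^2}{p^2}\le v(m,p)\max_i\frac{p_i}p .
\]
Proposition \ref{key} and Lemma \ref{cancel} now show that $\log W_n$ is asymptotically normal with parameters
\[
a(m,p)-\sum_ia(m,p_i)=\mu_n,\qquad v(m,p)-\sum_iv(m,p_i)=\sigma_n^2 .
\]
In both equalities the terms without logarithms cancel because $\sum_ip_i=p$.\qed

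\subsection{Proof of Theorem \ref{t3}}

The statistic $\Lambda_n$ is invariant under $x_{ij}\mapsto Mx_{ij}+b$ for nonsingular $M$. Its law is therefore the same throughout $H_0$, and we may take standard normal data. Let $\ell_i$ be the statistic of Lemma \ref{lell} for the $i$th sample and $\ell_0$ that for the pooled sample. Then
\[
2\log\Lambda_n+\ell_0=\sum_{i=1}^k\ell_i ,
\]
and $\ell_1,\dots,\ell_k$ are independent. Since $\ell_0$ is a function of $T=(\sum_{i,j}x_{ij},\sum_{i,j}x_{ij}x_{ij}')$, Lemma \ref{basu} shows that it is independent of $\Lambda_n$.

By (\ref{mono}), the quantity $n^2v(n-1,p)=(\frac n{n-1})^2\,(n-1)^2v(n-1,p)$ decreases in $n$ and is at least $p^2$. So the variance ratio $w/u$ in Lemma \ref{cancel} is at most $1/k$. By Lemmas \ref{lell} and \ref{cancel}, $2\log\Lambda_n$ is $\AN(\alpha,s^2)$ with
\begin{align*}
\alpha&=\sum_in_i\,a(n_i-1,p)-n\,a(n-1,p)-(k-1)p,\\
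s^2&=\sum_in_i^2v(n_i-1,p)-n^2v(n-1,p)\ \ge\ p^2 .
\end{align*}

It remains to compare these with the stated constants. Since $n\ge2p+4$, we have $n-p-1>n/2>p$, and so
\[
\delta:=r_{n-1}^2-r_n^2=\log\Big(1+\frac p{n(n-p-1)}\Big)=\frac p{n(n-p-1)}+O(n^{-2}).
\]
Using also $x^2/(x-1)=x+O(1)$ for $x\ge2$, we obtain
\begin{align*}
\alpha-2\mu_n&=p+\frac{b_n}2-n\Big(n-p-\frac32\Big)\delta=O(1)=o(s),\\
s^2-4n^2\sigma_n^2&=-2n^2\delta-2p\Big(\sum_i\frac{n_i^2}{n_i-1}-\frac{n^2}{n-1}\Big)=O(p)=o(s^2).
\end{align*}
Thus $2\log\Lambda_n$ is $\AN(2\mu_n,4n^2\sigma_n^2)$.

Finally, $xr_x^2=\sum_{l\ge1}p^lx^{1-l}/l$ decreases in $x$, so $n_ir_{n_i-1}^2>n_ir_{n_i}^2>nr_n^2$. Multiplying by $n_i$ and summing gives $\sigma_n^2>0$.\qed

\subsection{Proof of Theorem \ref{t4}}

The statistic $\Lambda_n^*$ is invariant under $x_{ij}\mapsto Mx_{ij}+b_i$ for nonsingular $M$. Its law is therefore the same throughout $H_0$, and we may take standard normal data. Then the $A_i\sim\Wis_p(m_i)$ are independent, $B\sim\Wis_p(m)$, and
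\[
2\log\Lambda_n^*+mD(B)=\sum_{i=1}^km_iD(A_i).
\]
Apply Lemma \ref{basu} with $T$ consisting of the $k$ sums $\sum_jx_{ij}$ and the matrix $\sum_{i,j}x_{ij}x_{ij}'$. As $B$ is a function of $T$, it is independent of $\Lambda_n^*$. By (\ref{mono}), $m^2v(m,p)\le m_i^2v(m_i,p)$ for each $i$, so again $w/u\le1/k$. By Proposition \ref{key} and Lemma \ref{cancel}, $2\log\Lambda_n^*$ is asymptotically normal with parameters
\[
\sum_im_i\,a(m_i,p)-m\,a(m,p)=2\mu_n,\qquad
\sum_im_i^2v(m_i,p)-m^2v(m,p)=4m^2\sigma_n^2>0 .
\]
In both equalities the terms without logarithms cancel because $\sum_im_i=m$.\qed

\subsection{Proof of Theorem \ref{t5}}

Here $2\log\Lambda_n$ is exactly the statistic $\ell$ of Lemma \ref{lell}. By (\ref{av}), $n\,a(n-1,p)-p=2\mu_n$ and $n^2v(n-1,p)=4n^2\sigma_n^2$.\qed

\subsection{Proof of Theorem \ref{t6}}\label{p6}

The matrix $R_n$ depends only on the directions $y_i/\|y_i\|$, which are independent and uniform on the unit sphere. So we may assume that the data matrix has i.i.d.\ $N(0,1)$ entries. The scatter matrix $A$ of its rows has law $\Wis_p(m)$ with $m=n-1$, and $|R_n|=|A|/\prod_{i=1}^pA_{ii}$. Hence
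\[
\log|R_n|=D(A)+\sum_{i=1}^pf(A_{ii}/m).
\]
The diagonal entries $A_{ii}$ are i.i.d.\ $\chi^2_m$. By Lemma \ref{lf}, the sum has mean $p/m+O(p/m^2)$ and variance $O(p/m^2)$. By (\ref{eps}), it equals $p/m+O_P(\eps)$. Proposition \ref{key} shows that $\log|R_n|$ is $\AN(a(m,p)+p/m,\ v(m,p))$, and these parameters are $\mu_n$ and $\sigma_n^2$.\qed

\end{document}
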